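\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dent}{dent}
\newcommand{\cco}{\overline{\co}\,}
\newcommand{\dH}{\dist_{\mathcal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark*}{Remark}

\begin{document}

\title{One-sided Lipschitz Differential Inclusions\\
and the Radon--Nikod\'ym Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and relaxation theorems for semilinear differential
inclusions with a continuous, relaxed one-sided Lipschitz nonlinearity whose
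images are merely closed and bounded. Neither convexity nor any form of
compactness is assumed. The theorems hold for every contraction semigroup on a
reflexive space. For ordinary differential inclusions, they hold in a Banach
space if and only if the space has the Radon--Nikod\'ym property.
\end{abstract}

\noindent{\bf Key words.} Differential inclusion, one-sided Lipschitz
condition, relaxation, Radon--Nikod\'ym property, Baire category.\\
{\bf AMS subject classification.} primary: 34G25, 34A60; secondary: 46B22,
47D06, 49J45.

\section{Introduction}

This paper is concerned with the Cauchy problem
\begin{equation}\label{DI}
u'(t)\in Au(t)+F(t,u(t))\ \text{for}\ t\in(0,T),\quad u(0)=u_0,
\end{equation}
in a real Banach space $X$, where $A$ generates a contraction semigroup and $F$
is a continuous multivalued mapping with closed and bounded images. In infinite
dimensions, continuity does not imply solvability, even if $A=0$ and $F$ is
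single-valued \cite{Godunov}. Two classical hypotheses restore solvability
without any compactness. One is a one-sided Lipschitz condition for
single-valued $F$, see \cite{Martin,Webb}. The other is a Lipschitz condition
for multivalued $F$, see \cite{Filippov,Frankowska}. The latter also gives the
relaxation theorem, which states that the solutions of \eqref{DI} are dense
among those of the convexified inclusion.

\medskip

Donchev's relaxed one-sided Lipschitz condition (see \cite{Donchev91,DF98})
contains both hypotheses, and the question arises whether it suffices on its
own. Existence is known for convex images if $X^*$ is uniformly convex
\cite{DFM07,CDP13}. For nonconvex images, the existence and relaxation theorems
known to us require compactness, typically of the images
\cite{Donchev99,DFM07,CDP14}. In the absence of convexity and compactness,
C\^arj\u a, Donchev and Lazu \cite{CDL16} constructed \emph{limit solutions},
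which are uniform limits of approximate solutions and need not satisfy the
inclusion. These have been identified with the closure of the solution set only
under additional hypotheses, see also \cite{DBCJL20}. Recent work has carried
one-sided conditions in other directions, namely to Volterra sweeping processes
\cite{JNV26}, nonlocal problems \cite{JT26}, and accretive equations with
single-valued forcing \cite{Bothe26}. To the best of our knowledge, it has
remained open whether \eqref{DI} has any solution at all, even if $A=0$ and $X$
is a Hilbert space.

We show that the answer is determined by the geometry of $X$. If $X$ is
reflexive, or if $X$ has the Radon--Nikod\'ym property and $A=0$, then
solutions exist and are dense among the limit solutions. In every space without
this property, there is an inclusion of the same class that has no solution.

\medskip

Our starting point is the method of Beyn, Emmrich and Rieger
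\cite[Section~4]{BER}, which is related to \cite{DF98} and to the extremal
aiming of Krasovskii and Subbotin \cite{KS}. They use the one-sided condition
to select velocities from a half-space determined by a reference trajectory,
and so obtain a Filippov-type estimate that involves no Lipschitz constant.
Such a selection controls the distance of the trajectories but not the distance
of the velocities, and \cite{BER} relies on convexity and compactness to pass
to the limit. The new point here is that the selection can be carried out with
strongly exposed velocities, in such a way that the resulting trajectory
determines the velocities of all nearby approximate solutions up to a small
error in $L^1$. We then conclude by the Baire category method of
\cite{Cellina80,DBP82,BC88}, with the one-sided condition taking the place of
the Lipschitz or interior point assumptions commonly used in its density step.
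The counterexample combines the nonexistence mechanism of Dieudonn\'e
\cite{Dieudonne}, which Cellina \cite{Cellina72} extended to nonreflexive
spaces, with results of Bourgain \cite{Bourgain} and of Huff and Morris
\cite{HM}.

\section{Problem setting and main results}

This section fixes the notation and the hypotheses on \eqref{DI} and states the
results.

\subsection{Preliminaries from set-valued analysis}

We write $\cco M$ for the closed convex hull of a bounded set $M\subseteq X$
and $\dH$ for the Hausdorff distance, and we put
\[\|M\|:=\sup_{y\in M}\|y\|,\qquad \sigma(p,M):=\sup_{y\in M}p(y)\quad
\text{for } p\in X^*.\]
Continuity of a multivalued mapping always refers to $\dH$. The set
$J(x):=\{p\in X^*:\|p\|\le1,\ p(x)=\|x\|\}$ is convex and weak-$*$ compact, and
\begin{equation}\label{bracket}
[x,y]:=\lim_{h\downarrow0}\frac{\|x+hy\|-\|x\|}{h}=\max_{p\in J(x)}p(y).
\end{equation}

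\begin{definition}
Let $K\subseteq X$ be nonempty, closed, bounded, and convex. A slice of $K$ is
a nonempty set of the form $\{y\in K:p(y)>c\}$ with $p\in X^*$ and $c\in\R$.
The set $\dent K$ of denting points consists of all $z\in K$ that lie in slices
of arbitrarily small diameter. A point $z\in K$ is strongly exposed by $p$ if
$p(z)=\sigma(p,K)$ and the diameter of $\{y\in K:p(y)>p(z)-\gamma\}$ tends to
$0$ as $\gamma\downarrow0$.
\end{definition}

Denting points are extreme points. Every slice of $\cco M$ meets $M$, and hence
\begin{equation}\label{dentM}
\dent(\cco M)\subseteq M\quad\text{if $M$ is closed and bounded.}
\end{equation}

A bounded linear operator $U:L^1(0,1)\to X$ is called representable if
$U\varphi=\int_0^1\varphi k\,ds$ for some bounded, strongly measurable
$k:(0,1)\to X$. It is called a Dunford--Pettis operator if it maps weakly
compact sets to compact sets. The space $X$ has the Radon--Nikod\'ym property
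(RNP) if every bounded linear $U:L^1(0,1)\to X$ is representable. Reflexive
spaces and separable dual spaces have the RNP, whereas $c_0$, $L^1(0,1)$ and
$C([0,1])$ do not. We use the following characterizations, see \cite{DU} for
(ii), \cite{Phelps} for (iii), and \cite{Bourgain} for (iv).

\begin{theorem}\label{RNP}
For a Banach space $X$, the following are equivalent.
\begin{itemize}
\item[(i)] The space $X$ has the RNP.
\item[(ii)] Every nonempty, closed, bounded, and convex subset of $X$ has
slices of arbitrarily small diameter.
\item[(iii)] Every such set is the closed convex hull of its strongly exposed
points.
\item[(iv)] Every Dunford--Pettis operator $L^1(0,1)\to X$ is representable.
\end{itemize}
\end{theorem}

Strong exposure will be used in the following quantitative form.

\begin{lemma}\label{exposed}
Let $z\in K$ be strongly exposed by $p$ with $\|p\|\le1$, and put
$q(y):=p(z-y)+2\dist(y,K)$. Then $q\ge0$, and for every $\eps>0$ there is
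$\kappa\ge1$ with
\[\|y-z\|\le\eps+\kappa q(y)\quad\forall\,y\in X.\]
\end{lemma}
\begin{proof}
Choose $\gamma>0$ such that $\|y'-z\|\le\eps$ for all $y'\in K$ with
$p(z-y')<\gamma$, and let $\kappa:=\max(1,\gamma^{-1}\diam K)$. Then
$\|y'-z\|\le\eps+\kappa p(z-y')$ for all $y'\in K$. Since
$0\le p(z-y')\le p(z-y)+\|y-y'\|$, both claims follow by the triangle
inequality and taking the infimum over $y'\in K$.
\end{proof}

\subsection{Preliminaries from the theory of differential equations}

As in \cite{CDL16}, we allow comparison functions that are more general than
$w(t,r)=\ell(t)r$ with $0\le\ell\in L^1(0,T)$.

\begin{definition}
A function $w:[0,T]\times[0,\infty)\to[0,\infty)$ is a Perron function if it is
measurable in $t$, continuous and nondecreasing in $r$, satisfies $w(t,0)=0$
and $w(t,r)\le m(t)(1+r)$ for some $m\in L^1(0,T)$, and if $r=0$ is the only
absolutely continuous solution of $r'=w(t,r)$, $r(0)=0$ on $[0,T]$.
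\end{definition}

The next lemma is the standard substitute for Gronwall's inequality.

\begin{lemma}\label{Perron}
For every $\beta>0$ there is $\eta>0$ such that every continuous function
$\rho\ge0$ on an interval $[a,b]\subseteq[0,T]$ with
\begin{equation}\label{Perronineq}
\rho(t)\le2\eta+\int_a^tw(s,\rho(s))\,ds\quad\forall\,t\in[a,b]
\end{equation}
satisfies $\rho\le\beta$.
\end{lemma}
\begin{proof}
Let $r_\eta$ solve $r'=w(t,r)$, $r(0)=3\eta$ on $[0,T]$. By the Arzel\`a--Ascoli
theorem and the uniqueness assumption, $r_\eta\to0$ uniformly as $\eta\to0$.
Since $r_\eta(t)\ge3\eta+\int_a^tw(s,r_\eta(s))\,ds$ and $w$ is nondecreasing
in $r$, there is no first time in $[a,b]$ with $\rho\ge r_\eta$. Hence
$\rho<r_\eta$.
\end{proof}

\subsection{Problem data}

We impose the following conditions on the space and the linear part.
\begin{itemize}
\item[(S1)] The operator $A$ generates a strongly continuous semigroup
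$(S(t))_{t\ge0}$ of linear contractions on $X$.
\item[(S2)] The space $X$ has the RNP, and $\|S(t)^*p-p\|\to0$ as
$t\downarrow0$ for every $p\in X^*$.
\end{itemize}
If $X$ is reflexive, then (S2) follows from (S1), see
\cite[Section~1.10]{Pazy}. If $A$ is bounded, then (S2) reduces to the RNP. We
do not assume that $X$ is separable or that $S(t)$ is compact.

The hypotheses on the nonlinearity read as follows.
\begin{itemize}
\item[(A1)] The mapping $F:[0,T]\times X\rightrightarrows X$ has nonempty,
closed, and bounded images. We set $G(t,x):=\cco F(t,x)$.
\item[(A2)] The mapping $G$ is almost continuous, i.e.\ for every $\eps>0$
there is a compact set $Z\subseteq[0,T]$ of measure $|Z|>T-\eps$ such that the
restriction of $G$ to $Z\times X$ is continuous.
\item[(A3)] There is $m\in L^1(0,T)$ with $\|F(t,x)\|\le m(t)(1+\|x\|)$ for all
$t$ and $x$.
\item[(A4)] There is a Perron function $w$ such that for all $t\in[0,T]$,
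$x,y\in X$, and $p\in J(x-y)$,
\[\sigma(p,F(t,x))-\sigma(p,F(t,y))\le w(t,\|x-y\|).\]
\end{itemize}
Condition (A2) holds in particular if $F$ is continuous. We may assume that
$m\ge1$ and that the same $m$ serves in the bound for $w$. We call $F$
\emph{relaxed one-sided Lipschitz} if (A4) holds with $w(t,r)=\ell(t)r$. For
convex images in a Hilbert space, this is the condition used in \cite{BER}.
Condition (A4) is unchanged if $F$ is replaced by $G$. By \eqref{bracket}, it is
implied by the frequently used condition
\begin{equation}\label{strongOSL}
\sup_{z\in F(t,x)}\ \inf_{z'\in F(t,y)}[x-y,z-z']\le w(t,\|x-y\|),
\end{equation}
and the two are equivalent if the norm is G\^ateaux differentiable.

\subsection{Main results}

For $I=[a,b]\subseteq[0,T]$, $u\in C(I;X)$, and a Bochner integrable function
$f\in L^1(I;X)$, we introduce the defect and the residual
\begin{align*}
D_I(u,f)&:=\int_a^b\dist(f(t),G(t,u(t)))\,dt,\\
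E_I(u,f)&:=\max_{t\in I}\Big\|u(t)-S(t-a)u(a)-\int_a^tS(t-s)f(s)\,ds\Big\|.
\end{align*}
The integrand in $D_I$ is measurable by (A2) and Lusin's theorem. The norm of
$C(I;X)$ is denoted by $\|\cdot\|_\infty$.

\begin{definition}
A pair $(u,f)$ with $E_I(u,f)=0$ is called a trajectory on $I$. A function
$u\in C(I;X)$ is a limit solution on $I$ if there are trajectories $(u_n,f_n)$
with $\|u_n-u\|_\infty\to0$ and $D_I(u_n,f_n)\to0$. A function $u$ with
$u(0)=u_0$ is a solution of \eqref{DI} if there is $f$ such that $(u,f)$ is a
trajectory on $[0,T]$ and $f(t)\in F(t,u(t))$ almost everywhere.
\end{definition}

Let $\mc S_F=\mc S_F(u_0)$ be the set of solutions of \eqref{DI}. The sets
$\mc S_G$ and $\mc S_{\dent}$ are defined in the same way with $G$ and
$\dent G$ in place of $F$, and $\mc L$ is the set of limit solutions on $[0,T]$
with initial value $u_0$. In view of \eqref{dentM},
\[\mc S_{\dent}\subseteq\mc S_F\subseteq\mc S_G\subseteq\mc L
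\subseteq C([0,T];X).\]
Our first main result contains the existence theorem, the relaxation theorem,
and a bang-bang principle.

\begin{theorem}\label{main}
Assume (S1), (S2), and (A1)--(A4), and let $u_0\in X$. Then $\mc L$ is nonempty
and closed, and $\mc S_{\dent}$ contains a dense $G_\delta$-subset of $\mc L$.
In particular, inclusion \eqref{DI} has a solution, and
\[\overline{\mc S_F}=\overline{\mc S_G}=\mc L\quad\text{in } C([0,T];X).\]
\end{theorem}

It yields Filippov's estimate for exact solutions of the nonconvex problem.

\begin{corollary}\label{cor}
If in addition $w(t,r)=\ell(t)r$, then every trajectory $(v,g)$ on $[0,T]$
satisfies
\[\inf_{u\in\mc S_F(u_0)}\|u-v\|_\infty\le
e^{\|\ell\|_{L^1}}\big(\|u_0-v(0)\|+D_{[0,T]}(v,g)\big).\]
\end{corollary}

The second main result shows that the assumption on $X$ cannot be weakened.

\begin{theorem}\label{counter}
Let $X$ be a Banach space without the RNP. Then there is a bounded and
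continuous mapping $F:X\rightrightarrows X$ with nonempty closed images such
that $\cco F(x)$ does not depend on $x$ and
\begin{equation}\label{ODI}
u'(t)\in F(u(t)),\quad u(0)=u_0,
\end{equation}
with $u_0=0$ has no solution on any interval $[0,\tau]$, $\tau>0$. If $X$ is
separable, then $F$ can be chosen such that this holds for every $u_0\in X$.
\end{theorem}

This mapping satisfies (A4) with $w=0$ in every equivalent norm. Hence, for
separable $X$, it also satisfies \eqref{strongOSL} with $w=0$ after passing to
an equivalent G\^ateaux differentiable norm. Theorems \ref{main} and
\ref{counter} immediately give the following characterization.

\begin{theorem}\label{char}
A Banach space $X$ has the RNP if and only if problem \eqref{ODI} has a local
solution for every $u_0\in X$ and every bounded, continuous, and relaxed
one-sided Lipschitz mapping $F$ with nonempty closed images.
\end{theorem}

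\section{A priori estimates}

In this section and the next, we assume only (S1) and (A1)--(A4). We begin with
elementary properties of the defect and the residual.

\begin{lemma}\label{basic}
Let $I=[a,b]$, $u\in C(I;X)$, and $f\in L^1(I;X)$.
\begin{itemize}
\item[(i)] We have $E_{I'}(u,f)\le2E_I(u,f)$ for every subinterval $I'$, and
$E_I(u,f)\le E_{[a,c]}(u,f)+E_{[c,b]}(u,f)$ for $a<c<b$.
\item[(ii)] For every measurable $N\subseteq I$,
\[\int_N\|f\|\,dt\le D_I(u,f)+\int_Nm(1+\|u\|)\,dt.\]
\item[(iii)] The function $u$ is a limit solution if and only if
\begin{equation}\label{inf}
\inf_{g\in L^1(I;X)}\big(D_I(u,g)+E_I(u,g)\big)=0.
\end{equation}
In this case, the approximating trajectories can be chosen with initial value
$u(a)$. The limit solutions form a closed subset of $C(I;X)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $e_a(t)$ be the vector whose norm appears in $E_I(u,f)$. Then (i) follows
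from $e_a(t)=e_c(t)+S(t-c)e_a(c)$ for $t\ge c$, and (ii) follows from (A3).

If $u_n\to u$ uniformly, then $|E_I(u_n,g)-E_I(u,g)|\le2\|u_n-u\|_\infty$, and
by (A2), (A3), and dominated convergence,
\[|D_I(u_n,g)-D_I(u,g)|\le\int_I\dH(G(t,u_n(t)),G(t,u(t)))\,dt\to0.\]
Both bounds are independent of $g$. Hence the infimum in \eqref{inf} is
continuous in $u$ and vanishes for limit solutions. Conversely, suppose that
$D_I(u,f_n)+E_I(u,f_n)\to0$, and let $(u_n,f_n)$ be the trajectory with
$u_n(a)=u(a)$. Then $\|u_n-u\|_\infty=E_I(u,f_n)\to0$, and therefore
$D_I(u_n,f_n)\to0$.
\end{proof}

Our constructions will join countably many short pieces from the following
class.

\begin{definition}
A function $u\in C([a,b];X)$ is an arc if
\begin{equation}\label{arc}
\|u(t)-S(t-s)u(s)\|\le\int_s^tm(\tau)(2+\|u(\tau)\|)\,d\tau
\quad\text{for } a\le s\le t\le b.
\end{equation}
A tiling of $[a,b]$ is a finite or countable family of intervals
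$I_k=[a_k,b_k]$ with $a_k<b_k$ such that $[a,b)$ is the disjoint union of the
sets $[a_k,b_k)$.
\end{definition}

The concatenation of two arcs is an arc, and every limit solution is an arc by
Lemma \ref{basic}. Gronwall's inequality shows that an arc with $u(a)=x$
satisfies
\begin{equation}\label{R}
2+\|u\|_\infty\le R(x):=(2+\|x\|)e^{\|m\|_{L^1}}.
\end{equation}
In particular, arcs on $[t,t+h]$ with initial value $x$ converge uniformly to
$x$ as $h\downarrow0$.

\begin{lemma}\label{glue}
Let $u$ be an arc on $I$, and let $(I_k)$ be a tiling of $I$. Then
$E_I(u,f)\le\sum_kE_{I_k}(u,f)$ for all $f\in L^1(I;X)$. If $u$ is a limit
solution on every $I_k$, then $u$ is a limit solution on $I$.
\end{lemma}
\begin{proof}
Let $R$ be the bound in \eqref{R}. Removing $I_1,\dots,I_n$ from $I$ leaves
finitely many intervals. On the closure $I'$ of each of them,
$E_{I'}(u,f)\le\int_{I'}(Rm+\|f\|)\,dt$ by \eqref{arc}. Their total length tends
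to $0$ as $n\to\infty$, so Lemma \ref{basic}(i) gives the first claim.

For the second claim, let $\eta>0$ and choose $f$ on $[a_k,b_k)$ with
$D_{I_k}(u,f)+E_{I_k}(u,f)\le2^{-k}\eta$. Then $f\in L^1(I;X)$ by Lemma
\ref{basic}(ii), and $D_I(u,f)+E_I(u,f)\le\eta$.
\end{proof}

By the theorems of Lusin and Scorza-Dragoni, the sets $Z$ in (A2) can be chosen
such that, in addition, $m$ is continuous on $Z$ and $w$ is continuous on
$Z\times[0,\infty)$. We call $t\in[0,T)$ \emph{regular} if it belongs to such a
set $Z$ and
\begin{equation}\label{regular}
\int_{[t,t+h]\setminus Z}m\,ds=o(h)\quad\text{as } h\downarrow0.
\end{equation}
Almost every $t$ is regular by Lebesgue's differentiation theorem. At a regular
time, we have $|[t,t+h]\setminus Z|=o(h)$ and $\int_t^{t+h}m\,ds=O(h)$.

\begin{lemma}\label{local}
Let $t$ be regular, and let $u_h$ and $\rho_h\ge0$ be continuous functions on
$[t,t+h]$ with $\|u_h-x\|_\infty\to0$ and $\|\rho_h-r\|_\infty\to0$ as
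$h\downarrow0$, where $x\in X$ and $r\ge0$. Then
\[\int_t^{t+h}\Big(\dH(G(s,u_h(s)),G(t,x))+|w(s,\rho_h(s))-w(t,r)|\Big)ds
=o(h).\]
\end{lemma}
\begin{proof}
On $Z$, the integrand tends to $0$ uniformly. Outside $Z$, it is bounded by a
constant multiple of $m$, and \eqref{regular} applies.
\end{proof}

\section{Existence of limit solutions}

The one-sided condition enters only through the following selection property.

\begin{lemma}\label{select}
For all $t\in[0,T]$, $x,y\in X$, and $z_0\in G(t,y)$,
\[\inf_{z\in G(t,x)}[x-y,z-z_0]\le w(t,\|x-y\|).\]
\end{lemma}
\begin{proof}
If $p\in J(x-y)$, then $-p\in J(y-x)$, and (A4) gives
\[\inf_{z\in G(t,x)}p(z-z_0)\le\sigma(-p,G(t,y))-\sigma(-p,G(t,x))
\le w(t,\|x-y\|).\]
The function $p(z-z_0)$ is affine in $z$ and affine and weak-$*$ continuous in
$p$. By the minimax theorem \cite{Fan}, the infimum over the convex set
$G(t,x)$ and the maximum over the weak-$*$ compact convex set $J(x-y)$ can be
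interchanged. Now use \eqref{bracket}.
\end{proof}

We use this selection to follow a given trajectory with pieces from a
prescribed collection. The next lemma will be applied twice, with different
collections. A collection $\mc P$ of arcs is called \emph{rich} if for every
regular $t$, every $x\in X$, $z\in G(t,x)$, and $\beta>0$, there are
arbitrarily small $h>0$ and arcs $u\in\mc P$ on $[t,t+h]$ with
\begin{equation}\label{rich}
u(t)=x,\qquad\|u(t+h)-S(h)x-hz\|\le\beta h.
\end{equation}

\begin{lemma}\label{track}
Let $\mc P$ be rich, and let $\mc Q$ be a collection of arcs that contains, for
every $(t,x)\in[0,T)\times X$, arcs with $u(t)=x$ on arbitrarily short
intervals $[t,t+h]$. Let $(v,g)$ be a trajectory on $I=[a,b]$, let $x\in X$,
and let $\eta>0$. Then there are an arc $u$ on $I$ with $u(a)=x$ and a tiling
$(I_k)$ of $I$ with the following properties.
\begin{itemize}
\item[(i)] Each restriction $u|_{I_k}$ belongs to $\mc P$ or to $\mc Q$. The
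union $N$ of those $I_k$ for which it does not belong to $\mc P$ satisfies
$\int_Nm\,dt\le\eta$.
\item[(ii)] For all $t\in I$, the distance $\rho(t):=\|u(t)-v(t)\|$ satisfies
\begin{equation}\label{trackest}
\rho(t)\le\rho(a)+D_I(v,g)+\eta+\int_a^tw(s,\rho(s))\,ds.
\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
\emph{a) Admissible constructions.}\\
Put $\mu:=R(x)m+\|g\|$, $\delta(t):=\dist(g(t),G(t,v(t)))$, and
$\beta:=\eta/(3T)$. For every arc $u$ with $u(a)=x$, we obtain from \eqref{arc}
and \eqref{R} that
\begin{equation}\label{crude}
\rho(t)-\rho(s)\le\int_s^t\mu\,d\tau\quad\text{for } s\le t.
\end{equation}
Choose an open set $O\subseteq\R$ with $\int_{O\cap I}\mu\,dt\le\eta/3$ that
contains all points of $[a,b)$ which fail to be regular or fail to be Lebesgue
points of $g$ and $\delta$.

An admissible construction consists of a time $\tau\in[a,b]$, an arc $u$ on
$[a,\tau]$ with $u(a)=x$, and a tiling of $[a,\tau]$ whose members
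$I_k=[a_k,b_k]$ satisfy three conditions. First, either $u|_{I_k}\in\mc P$, or
$u|_{I_k}\in\mc Q$ and $I_k\subseteq O$. Second,
$\int_{I_k}\mu\,dt\le\eta/3$. Third,
\begin{equation}\label{step}
\rho(b_k)-\rho(a_k)\le\int_{I_k}
\big(w(s,\rho(s))+\delta(s)+\beta+\mu(s)1_O(s)\big)ds.
\end{equation}
The trivial construction with $\tau=a$ is admissible.

\medskip\noindent\emph{b) There is a maximal construction.}\\
We order the admissible constructions by extension. Consider a chain whose end
times have a supremum $\tau$ that is not attained. Its union is a function $u$
on $[a,\tau)$ that satisfies \eqref{arc}. For $t_0\le s,t<\tau$,
\[\|u(t)-u(s)\|\le\|S(t-t_0)u(t_0)-S(s-t_0)u(t_0)\|+2\int_{t_0}^\tau\mu\,dr.\]
Letting first $s,t\uparrow\tau$ and then $t_0\uparrow\tau$ shows that $u$ has a
limit at $\tau$, so it extends to an arc on $[a,\tau]$. The union of the tilings
consists of nonoverlapping nondegenerate intervals and is thus countable. Hence
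every chain has an upper bound, and Zorn's lemma provides a maximal
construction.

\medskip\noindent\emph{c) The maximal construction ends at $b$.}\\
Suppose that it ends at $t<b$. If $t\in O$, we can append a short arc from
$\mc Q$, and \eqref{step} follows from \eqref{crude}. Let $t\notin O$. Choose
$z_0\in G(t,v(t))$ with $\|g(t)-z_0\|\le\delta(t)+\beta/4$, and use Lemma
\ref{select} to find $z\in G(t,u(t))$ with
\[[u(t)-v(t),z-z_0]\le w(t,\rho(t))+\beta/4.\]
Append an arc from $\mc P$ on $[t,t+h]$ that satisfies \eqref{rich} with initial
value $u(t)$ and with $\beta/4$ in place of $\beta$. Since
$v(t+h)=S(h)v(t)+hg(t)+o(h)$ and $S(h)(z-g(t))\to z-g(t)$, we find
\begin{align*}
\rho(t+h)&\le\big\|S(h)\big(u(t)-v(t)+h(z-g(t))\big)\big\|
+\tfrac\beta4h+o(h)\\
&\le\|u(t)-v(t)+h(z-z_0)\|+h\big(\delta(t)+\tfrac\beta2\big)+o(h)\\
&\le\rho(t)+h\big(w(t,\rho(t))+\delta(t)+\tfrac{3\beta}4\big)+o(h).
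\end{align*}
By Lemma \ref{local}, the right-hand side of \eqref{step} on $[t,t+h]$ is at
least $h(w(t,\rho(t))+\delta(t)+\beta)+o(h)$. Thus the extended construction is
admissible for small $h$. Both cases contradict maximality.

\medskip\noindent\emph{d) Conclusion.}\\
Property (i) holds because $N\subseteq O$ and $m\le\mu$. Fix $t\in I$. The
intervals $I_k$ contained in $[a,t]$ cover $[a,t)$ except possibly for a part of
one further interval, on which the integral of $\mu$ is at most $\eta/3$. We add
\eqref{step} over finitely many of these intervals, use \eqref{crude} on the
remaining gaps, and let the finite family increase. This gives
\[\rho(t)\le\rho(a)+\int_a^t\big(w(s,\rho)+\delta+\beta+\mu1_O\big)ds
+\eta/3,\]
which implies \eqref{trackest}.
\end{proof}

The first application is a Filippov-type theorem for limit solutions. Results
of this kind are due to \cite{CDL16}, and we include the proof in our setting.

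\begin{proposition}\label{Filippov}
For every trajectory $(v,g)$ on $I=[a,b]$, every $x\in X$, and every $\eta>0$,
there is a limit solution $u$ on $I$ with $u(a)=x$ such that
$\rho:=\|u-v\|$ satisfies
\[\rho(t)\le\rho(a)+D_I(v,g)+\eta+\int_a^tw(s,\rho(s)+\eta)\,ds
\quad\forall\,t\in I.\]
\end{proposition}
\begin{proof}
\emph{a) Trajectories with small defect.}\\
We first construct a trajectory $(u,f)$ with $u(a)=x$ and $D_I(u,f)\le\eta$ that
satisfies \eqref{trackest}. Put $\eta':=\eta/(T+R(x))$. Let $\mc P$ consist of
all arcs $u$ on intervals $I'$ for which there is $f$ with $E_{I'}(u,f)=0$ and
$D_{I'}(u,f)\le\eta'|I'|$.

To see that $\mc P$ is rich, let $t$ be regular with associated set $Z$, and
let $y\in X$ and $z\in G(t,y)$. Consider the trajectory on $[t,t+h]$ with
$u(t)=y$ and $f=z1_Z$. For small $h$, it is an arc, because
\[\|z\|\le m(t)(1+\|y\|)\le m(s)(2+\|u(s)\|)\quad\forall\,s\in Z\cap[t,t+h].\]
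Moreover, $u(t+h)=S(h)y+hz+o(h)$, and the defect is $o(h)$ by Lemma
\ref{local}.

Let $\mc Q$ consist of all trajectories with $f=0$, and apply Lemma
\ref{track} with $\eta'$. The functions $f$ belonging to the pieces define a
function $f$ on $I$ with $D_I(u,f)\le\eta'T+R(x)\eta'=\eta$. It is integrable by
Lemma \ref{basic}(ii), applied on each piece, and $E_I(u,f)=0$ by Lemma
\ref{glue}.

\medskip\noindent\emph{b) Iteration.}\\
By Lemma \ref{Perron}, there is a decreasing null sequence $\eta_n\le\eta/2$
such that \eqref{Perronineq} with $\eta_n$ implies $\rho\le2^{-n-1}\eta$. Let
$(u_1,f_1)$ be obtained from $(v,g)$ by step a) with $\eta_1$, and let
$(u_{n+1},f_{n+1})$ be obtained from $(u_n,f_n)$ with $\eta_{n+1}$, always with
initial value $x$. Then $\|u_{n+1}-u_n\|_\infty\le2^{-n-1}\eta$. Hence $u_n$
converges to a limit solution $u$ with $\|u-u_1\|_\infty\le\eta/2$, and the
assertion follows from \eqref{trackest} for $u_1$.
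\end{proof}

Taking any trajectory as reference, we see that a limit solution starts from
every point of $[0,T)\times X$.

\section{Density of solution sets}

We now add assumption (S2). We single out limit solutions that almost
determine the velocities of nearby approximate solutions, construct them first
on short intervals and then on $[0,T]$, and finally apply Baire's theorem.

\subsection{Rigid limit solutions on short intervals}

\begin{definition}\label{rigid}
A limit solution $u$ on $I$ is $\eps$-rigid if there are $\phi\in L^1(I;X)$ and
$r>0$ such that every pair $(\tilde u,f)\in C(I;X)\times L^1(I;X)$ with
\begin{equation}\label{near}
\|\tilde u-u\|_\infty\le r,\qquad D_I(\tilde u,f)+E_I(\tilde u,f)\le r
\end{equation}
has the following two properties.
\begin{itemize}
\item[(R1)] We have $\|f-\phi\|_{L^1(I;X)}\le\eps|I|$.
\item[(R2)] For every $s\in I$ outside a set of measure at most $\eps|I|$, there
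are $p\in X^*$ and $c\in\R$ such that $p(f(s))>c$ and such that
$\|y-\phi(s)\|\le\eps$ for all $y\in G(s,\tilde u(s))$ with $p(y)>c$.
\end{itemize}
\end{definition}

\begin{proposition}\label{rigidrich}
For every $\eps>0$, the collection of $\eps$-rigid limit solutions is rich.
\end{proposition}
\begin{proof}
\emph{a) A limit solution that switches between exposed velocities.}\\
Let $t$ be regular, and let $x\in X$, $z\in K:=G(t,x)$, and $\beta>0$. By
Theorem \ref{RNP}(iii), there are points $z_1,\dots,z_n\in K$, strongly exposed
by functionals $p_i$ with $\|p_i\|\le1$, and weights $\lambda_i>0$ with sum $1$
such that $\|z-\sum_i\lambda_iz_i\|\le\beta/2$. Lemma \ref{exposed} provides
$\kappa\ge1$ with
\begin{equation}\label{qi}
\|y-z_i\|\le\eps/4+\kappa q_i(y),\qquad
q_i(y):=p_i(z_i-y)+2\dist(y,K)\ge0
\end{equation}
for all $y\in X$ and all $i$. These data remain fixed as $h\downarrow0$.

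Divide $I=[t,t+h]$ into consecutive intervals $I_i=[a_i,b_i]$ of length
$\lambda_ih$, and let $\phi_h=z_i$ on $[a_i,b_i)$. Let $(v_h,\phi_h)$ be the
trajectory with $v_h(t)=x$. Then
\[v_h(t+h)=S(h)x+h\sum_i\lambda_iz_i+o(h),\]
and $D_I(v_h,\phi_h)=o(h)$ by Lemma \ref{local}. Let $u_h$ be the limit solution
with $u_h(t)=x$ that Proposition \ref{Filippov} yields for $\eta=h^2$. Both $u_h$
and $v_h$ converge uniformly to $x$. Since $w(t,0)=0$, Lemma \ref{local} shows
that the integral in Proposition \ref{Filippov} is $o(h)$. Therefore
\begin{equation}\label{oh}
\|u_h-v_h\|_\infty=o(h),
\end{equation}
and $u_h$ satisfies \eqref{rich} for small $h$.

\medskip\noindent\emph{b) Averages of nearby velocities.}\\
Let $(\tilde u,f)$ satisfy \eqref{near} with $u=u_h$ and $r=h^2$. All estimates
below are uniform in $(\tilde u,f)$. With
$\theta(s):=\dH(G(s,\tilde u(s)),K)$, Lemmas \ref{local} and \ref{basic}(ii)
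give
\begin{equation}\label{three}
\int_I\theta\,ds=o(h),\qquad\int_I\dist(f,K)\,ds=o(h),\qquad
\int_I\|f\|\,ds=O(h).
\end{equation}
Comparing the variation of constants formulas for $\tilde u$ and $v_h$ on
$I_i$, we obtain from Lemma \ref{basic}(i) and \eqref{oh} that
\[\Big\|\int_{I_i}S(b_i-s)(z_i-f(s))\,ds\Big\|
\le2E_I(\tilde u,f)+2\|\tilde u-v_h\|_\infty=o(h).\]
We apply $p_i$ to this integral and use (S2) and \eqref{three} to remove the
semigroup:
\[\Big|\int_{I_i}p_i(z_i-f)\,ds\Big|\le o(h)+
\sup_{0\le\tau\le h}\|S(\tau)^*p_i-p_i\|\int_{I_i}\|z_i-f\|\,ds=o(h).\]
Together with \eqref{three}, this yields
\begin{equation}\label{qsmall}
\sum_i\int_{I_i}q_i(f(s))\,ds=o(h).
\end{equation}

\noindent\emph{c) The limit solution $u_h$ is rigid.}\\
By \eqref{qi} and \eqref{qsmall}, we have
$\|f-\phi_h\|_{L^1}\le\eps h/4+o(h)$, so (R1) holds for small $h$. Let
$\gamma:=\eps/(4\kappa)$. Since $q_i\ge0$, it follows from \eqref{three},
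\eqref{qsmall}, and Markov's inequality that $q_i(f(s))<\gamma$ and
$\theta(s)\le\gamma$ for all $s\in I_i$ outside a set of measure $o(h)$. For
such $s$, take $p=p_i$ and $c=p_i(z_i)-\gamma$. Then $p(f(s))>c$. Every
$y\in G(s,\tilde u(s))$ with $p(y)>c$ satisfies $q_i(y)\le3\gamma$, and hence
$\|y-z_i\|\le\eps$ by \eqref{qi}. Thus (R2) holds for small $h$.
\end{proof}

\subsection{Rigid limit solutions on the whole interval}

\begin{proposition}\label{opendense}
For every $\eps>0$, the set $\mc O_\eps$ of all $u\in\mc L$ that are
$\eps$-rigid on $[0,T]$ is open and dense in $\mc L$.
\end{proposition}
\begin{proof}
If $u$ is $\eps$-rigid with data $\phi$ and $r$, then every limit solution
within distance $r/2$ of $u$ is $\eps$-rigid with data $\phi$ and $r/2$. Hence
$\mc O_\eps$ is open.

Let $v\in\mc L$ and $\beta>0$, and put $R:=R(u_0)$. Choose $\eta\in(0,1)$ as in
Lemma \ref{Perron} and so small that $(1+2R)\eta\le\eps T/2$. By Lemma
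\ref{basic}(iii), there is a trajectory $(\tilde v,g)$ with $\tilde v(0)=u_0$,
$\|\tilde v-v\|_\infty\le\beta$, and $D_{[0,T]}(\tilde v,g)\le\eta$. We apply
Lemma \ref{track} to this trajectory and $x=u_0$, with $\mc P$ the collection of
$\eps/2$-rigid limit solutions and $\mc Q$ the collection of all limit
solutions. This is possible by Propositions \ref{rigidrich} and \ref{Filippov}.
The resulting arc $u$ belongs to $\mc L$ by Lemma \ref{glue}, and
$\|u-v\|_\infty\le2\beta$ by \eqref{trackest} and Lemma \ref{Perron}.

It remains to show that $u\in\mc O_\eps$. Select finitely many intervals
$I_1,\dots,I_n$ of the tiling on which $u$ is $\eps/2$-rigid, with data $\phi_k$
and $r_k$, such that the complement $N'$ of their union satisfies
$\int_{N'}m\,dt\le2\eta$. Put $\phi:=\phi_k$ on $I_k$ and $\phi:=0$ on $N'$, and
let $r:=\min(\eta,r_1/2,\dots,r_n/2)$. If $(\tilde u,f)$ satisfies \eqref{near}
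on $[0,T]$, then by Lemma \ref{basic}(i), it satisfies \eqref{near} on $I_k$
with $r_k$. Hence (R1) and (R2) hold on each $I_k$ with $\eps/2$. On the
complement, Lemma \ref{basic}(ii), estimate \eqref{R}, and $m\ge1$ give
\[\int_{N'}\|f\|\,dt\le(1+2R)\eta\le\eps T/2,\qquad|N'|\le2\eta\le\eps T/2.\]
Adding these contributions proves (R1) and (R2) on $[0,T]$.
\end{proof}

\subsection{Existence and relaxation}

\begin{proof}[Proof of Theorem \ref{main}]
The set $\mc L$ is nonempty by Proposition \ref{Filippov} and closed by Lemma
\ref{basic}(iii). By Proposition \ref{opendense} and Baire's theorem,
$\bigcap_{n\in\N}\mc O_{2^{-n}}$ is a dense $G_\delta$-subset of $\mc L$. Let
$u$ belong to this set, and choose $f_k$ with
$D_{[0,T]}(u,f_k)+E_{[0,T]}(u,f_k)\to0$. For each $n$, property (R1) shows that
$\|f_k-f_l\|_{L^1}\le2^{1-n}T$ for all large $k$ and $l$. Hence $f_k$ converges
in $L^1(0,T;X)$ to some $f$, and
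\[D_{[0,T]}(u,f)=E_{[0,T]}(u,f)=0.\]
Thus $(u,f)$ is a trajectory with $f(s)\in G(s,u(s))$ almost everywhere.

The pair $(u,f)$ satisfies \eqref{near} for every $r>0$. By (R2) and the
Borel--Cantelli lemma, for almost every $s$ and all sufficiently large $n$, the
point $f(s)$ lies in a slice of $G(s,u(s))$ of diameter at most $2^{1-n}$.
Therefore $f(s)\in\dent G(s,u(s))$ almost everywhere, i.e.\
$u\in\mc S_{\dent}$. The remaining assertions follow from
$\mc S_{\dent}\subseteq\mc S_F\subseteq\mc S_G\subseteq\mc L$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Proposition \ref{Filippov} and Gronwall's inequality, for every $\eta>0$
there is $u\in\mc L$ with
\[\|u-v\|_\infty\le e^{\|\ell\|_{L^1}}
\big(\|u_0-v(0)\|+D_{[0,T]}(v,g)+\eta+\eta\|\ell\|_{L^1}\big).\]
The assertion follows because $\mc S_F$ is dense in $\mc L$.
\end{proof}

\section{Spaces without the Radon--Nikod\'ym property}

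The mapping in Theorem \ref{counter} is a union of well separated layers. Each
layer carries a small multiple of a vector field without solutions, and this
multiple disappears in the closed convex hull. The layers and the vector field
must act in independent directions, which we construct first.

\subsection{Two geometric lemmas}

\begin{lemma}\label{split}
Let $X$ fail the RNP. Then there are a separable closed subspace $X_0$, which
can be taken to be $X$ if $X$ is separable, a bounded sequence $(x_j)$ in $X_0$,
and functionals $p_j\in X_0^*$ with $\|p_j\|\le1$ such that
\begin{equation}\label{James}
p_j(x_i)=\begin{cases}1,&j\le i,\\0,&j>i,\end{cases}\qquad
\lim_{j\to\infty}p_j(x)=0\quad\forall\,x\in X_0,
\end{equation}
and such that the subspace $Y:=\bigcap_j\ker p_j$ fails the RNP.
\end{lemma}
\begin{proof}
\emph{a) A triangular system.}\\
By Theorem \ref{RNP}(iv), there is a Dunford--Pettis operator $U:L^1(0,1)\to X$
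that is not representable. Let $X_0$ be any separable closed subspace containing
its range. It fails the RNP and hence is not reflexive. We follow James
\cite{James}. Choose $\xi\in X_0^{**}$ with $\dist(\xi,X_0)>1$ and a dense
sequence $(d_j)$ in $X_0$. Given $x_1,\dots,x_{j-1}$, let $V$ be the span of
these vectors and $d_1,\dots,d_j$. The norm of $\xi$ on the annihilator
$V^\perp$ equals $\dist(\xi,V)>1$, so there is $p_j\in V^\perp$ with
$\|p_j\|\le1$ and $\xi(p_j)=1$. Helly's lemma gives $x_j\in X_0$ with
$\|x_j\|\le\|\xi\|+1$ and $p_i(x_j)=\xi(p_i)=1$ for $i\le j$. Then \eqref{James}
holds, and it remains valid for every subsequence of the pairs $(x_j,p_j)$.

\medskip\noindent\emph{b) Localization.}\\
The unit ball of $L^\infty(0,1)$ is weakly compact in $L^1(0,1)$, so its image
under $U$ is compact, and $p_j\to0$ uniformly on this image. Hence the functions
$\psi_j:=U^*p_j\in L^\infty(0,1)$ satisfy $\|\psi_j\|_{L^1}\to0$. Passing to a
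subsequence, we may assume $\|\psi_j\|_{L^1}\le4^{-j}$. By the Borel--Cantelli
lemma, the sets
\[\Omega_n:=\{s\in(0,1):|\psi_j(s)|\le2^{-j}\ \text{for all } j\ge n\}\]
increase to a set of full measure. If $U$ were representable on every
$L^1(\Omega_n)$, the densities, which are bounded by $\|U\|$ and agree on
overlaps, would combine to a density of $U$. Thus there is a set
$\Omega=\Omega_n$ such that $U$ is not representable on $L^1(\Omega)$, and
$\sum_j\|\psi_j\|_{L^\infty(\Omega)}<\infty$.

\medskip\noindent\emph{c) Correction.}\\
Put $e_1:=x_1$ and $e_j:=x_j-x_{j-1}$ for $j\ge2$, so that
$p_i(e_j)=\delta_{ij}$. The operator
\[U'\varphi:=U\varphi-\int_\Omega\varphi(s)\sum_j\psi_j(s)e_j\,ds,
\qquad\varphi\in L^1(\Omega),\]
differs from $U$ by a representable operator and hence is not representable.
Since $p_i(U'\varphi)=0$ for all $i$, its range lies in $Y$. Therefore $Y$ fails
the RNP.
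\end{proof}

The second lemma is essentially due to Huff and Morris \cite{HM}.

\begin{lemma}\label{layers}
Let $Y$ be a separable Banach space without the RNP. Then there are $\delta>0$,
a closed, bounded, and convex set $K\subseteq Y$, and nonempty finite sets
$B_n\subseteq K$ such that $\|y-y'\|\ge\delta$ for $y\in B_n$, $y'\in B_k$,
$n\ne k$, and $\dist(y,\co B_n)\to0$ for all $y\in K$.
\end{lemma}
\begin{proof}
By Theorem \ref{RNP}(ii), there are $K$ and $\delta>0$ such that all slices of
$K$ have diameter greater than $3\delta$. We claim that for every finite set
$B\subseteq K$, the set $K_0:=\cco\{y\in K:\dist(y,B)>\delta\}$ equals $K$.

Suppose that $K_0\ne K$. We add the sets $\{y\in K:\|y-z\|\le\delta\}$, $z\in B$,
to $K_0$ one at a time and take closed convex hulls. At the first step at which
$K$ is reached, we have $K=\cco(K'\cup C)$, where $K'\ne K$ and $C$ are closed
convex subsets of $K$ and $\diam C\le2\delta$. The set $K'$ is nonempty because
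$\diam K>3\delta$. Hence there is $p\in Y^*$ with
$\gamma:=\sigma(p,K)-\sigma(p,K')>0$. If $y=\lambda y'+(1-\lambda)c$ with
$y'\in K'$, $c\in C$, $\lambda\in[0,1]$ satisfies
$p(y)>\sigma(p,K)-\theta\gamma$, then $\lambda<\theta$, and so
$\dist(y,C)\le\theta\diam K$. Such points are dense in the slice
$\{y\in K:p(y)>\sigma(p,K)-\theta\gamma\}$, whose diameter is therefore at most
$2\delta+2\theta\diam K$. For small $\theta>0$, this is a contradiction.

Let $(y_k)$ be dense in $K$. Using the claim with
$B=B_1\cup\dots\cup B_{n-1}$, we choose a finite set $B_n\subseteq K$ at distance
at least $\delta$ from $B$ such that $\dist(y_k,\co B_n)\le1/n$ for all
$k\le n$.
\end{proof}

\subsection{An inclusion without solutions}

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{a) The vector field.}\\
Take $X_0$, $x_j$, $p_j$, and $Y$ from Lemma \ref{split}, and take $\delta$, $K$,
and $B_n\subseteq Y$ from Lemma \ref{layers}. Put
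$\vartheta:=\delta/(4\sup_j\|x_j\|)$ and
\[C:=\{c\in X_0:\|c\|\le\delta/4,\ p_j(c)\ge0\ \text{for all } j\}.\]
This set is closed and convex. For $x\in X_0$, define
\[\gamma_j(x):=\min\Big\{1,\ \sup_{i\ge j}|p_i(x)|^{1/2}+\frac1j\Big\},\qquad
\Gamma(x):=\vartheta\sum_{j=1}^\infty(\gamma_j(x)-\gamma_{j+1}(x))\,x_j.\]
By \eqref{James}, the sequence $\gamma_j(x)$ decreases to $0$, and we have
$|\gamma_j(x)-\gamma_j(y)|\le\|x-y\|^{1/2}$. The tail of the series for
$\Gamma(x)$ from index $n$ on has norm at most $\delta\gamma_n(x)/4$. It follows
that $\Gamma$ is continuous, and
\begin{equation}\label{pGamma}
p_j(\Gamma(x))=\vartheta\gamma_j(x),\qquad\Gamma(x)\in C.
\end{equation}
If $X_0\ne X$, we extend $\Gamma$ to a continuous mapping $X\to C$ by Dugundji's
theorem \cite{Dugundji}.

\medskip\noindent\emph{b) The multivalued mapping.}\\
Define
\[F(x):=\bigcup_{n\in\N}F_n(x),\qquad
F_n(x):=B_n+\tfrac1n\Gamma(x)+\big(1-\tfrac1n\big)C.\]
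Each $F_n(x)$ is a closed subset of $B_n+C$, and the closed sets $B_n+C$ have
mutual distance at least $\delta/2$. Hence $F(x)$ is closed. The mapping $F$ is
bounded, and it is continuous because
$\dH(F(x),F(y))\le\|\Gamma(x)-\Gamma(y)\|$. We have $F(x)\subseteq K+C$.
Conversely, for $y\in K$ and $c\in C$, there are $y_n\in\co B_n$ with
$y_n\to y$, and
\[\co F(x)\ni y_n+\tfrac1n\Gamma(x)+\big(1-\tfrac1n\big)c\to y+c.\]
Thus $\cco F(x)=\overline{K+C}$ for every $x\in X$.

\medskip\noindent\emph{c) There is no solution.}\\
Suppose that $u(t)=u_0+\int_0^tf\,ds$ on $[0,\tau]$ with $u_0\in X_0$ and
$f(t)\in F(u(t))$ almost everywhere. Then $f$ and $u$ take values in $X_0$. The
index $n(t)$ with $f(t)\in B_{n(t)}+C$ is a measurable function of $t$. The
functionals $p_j$ vanish on $B_n$ and are nonnegative on $C$. By \eqref{pGamma},
the functions $\rho_j:=p_j(u)$ therefore satisfy
\[\rho_j'(t)\ge\frac{\vartheta}{n(t)}
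\min\Big\{1,\ |\rho_j(t)|^{1/2}+\frac1j\Big\}\quad\text{almost everywhere.}\]
With $\Theta_j(r):=\int_0^r\big(\min\{1,|s|^{1/2}+1/j\}\big)^{-1}ds$, we obtain
\[\Theta_j(\rho_j(\tau))-\Theta_j(\rho_j(0))\ge
\vartheta\int_0^\tau\frac{dt}{n(t)}>0\quad\forall\,j\in\N.\]
But $|\Theta_j(r)|\le2|r|^{1/2}$ for $|r|\le1$, and $\rho_j(0)$ and
$\rho_j(\tau)$ tend to $0$ by \eqref{James}. So the left-hand side tends to $0$
as $j\to\infty$, which is a contradiction.
\end{proof}

\begin{remark*}
In this example, every function $u(t)=tz$ with $z\in K+C$ solves the
convexified inclusion. Hence limit solutions exist, although the original
inclusion has no solution.
\end{remark*}

\section{Example}

Let $\Omega\subset\R^d$ be open and bounded, and regard
$X=L^2(\Omega;\mathbb C)$ as a real Hilbert space. The operator $A=i\Delta$ with
Dirichlet boundary conditions generates a unitary group, so (S1) and (S2) hold.
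For $0<\nu<1$, consider the Schr\"odinger equation
\begin{equation}\label{NLS}
u'=i\Delta u+a\,|u|^{\nu-1}u,\qquad|a|=1,\quad\operatorname{Re}a\le0,
\end{equation}
with a measurable control $a=a(t,\xi)$. We write $g(z):=|z|^{\nu-1}z$ with
$g(0):=0$, and we set
\begin{align*}
G(u)&:=\{a\,g(u):a:\Omega\to\mathbb C\ \text{measurable},\ |a|\le1,\
\operatorname{Re}a\le0\},\\
F(u)&:=\{f\in G(u):|f|=|u|^\nu\ \text{almost everywhere}\}.
\end{align*}
Both sets are closed and bounded, and $G(u)$ is convex. Perturbing $a$ by
$\pm i(1-|a|)$ shows that all extreme points of $G(u)$ lie in $F(u)$, so
$G(u)=\cco F(u)$. Since $g$ is H\"older continuous with exponent $\nu$, we have
\[\dH(G(u),G(v))\le\|g(u)-g(v)\|\le c\,\|u-v\|^\nu,\qquad
\|G(u)\|\le c\,\|u\|^\nu\]
with a constant $c$. This gives (A1)--(A3).

To verify (A4), identify $\mathbb C$ with $\R^2$. The half disc
$\{ag(z):|a|\le1,\ \operatorname{Re}a\le0\}$ has the support function
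$p\mapsto|z|^\nu\dist(p,\R_+z)$. We claim that
\begin{equation}\label{pointwise}
|z|^\nu\dist(z-y,\R_+z)\le|y|^\nu\dist(z-y,\R_+y)
\quad\forall\,y,z\in\mathbb C.
\end{equation}
If $|z|\le|y|$, then $(z-y)\cdot y\le0$, and the right-hand side equals
$|y|^\nu|z-y|$. If $|z|>|y|>0$ and $\theta$ is the angle between $y$ and $z$,
then the left-hand side equals $|z|^\nu|y|\,|\sin\theta|$, while the right-hand
side is at least $|y|^\nu|z|\,|\sin\theta|$. For $y=0$, both sides vanish. This
proves \eqref{pointwise}, and integration over $\Omega$ gives (A4) with $w=0$.

By Theorem \ref{main}, every solution of the relaxed equation, in which
$|a|\le1$ is allowed, is a limit in $C([0,T];X)$ of solutions of \eqref{NLS}
with the same initial value. Here the semigroup is not compact, the mapping $F$
is not Lipschitz, and $F(u)$ is neither convex nor compact for $u\ne0$.
Moreover, the one-sided condition holds only in the relaxed sense. For the
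control $a=i$, the expression
\[(ig(z)-ig(y))\cdot(z-y)=(|y|^{\nu-1}-|z|^{\nu-1})\operatorname{Im}(\bar zy)\]
takes positive values and is homogeneous of degree $1+\nu<2$, so it is not
bounded above by any multiple of $|z-y|^2$.

\medskip

We do not know whether the assumption on the adjoint semigroup in (S2) can be
dropped in nonreflexive spaces, or whether there is a counterexample as in
Theorem \ref{counter} with convex images and a nonconstant, relaxed one-sided
Lipschitz right-hand side.

\end{document}
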